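\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\E{\mathcal E}
\newcommand\Ii{\mathcal I}
\newcommand\Oc{\mathcal O}
\newcommand\Pj{\mathbb{P}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\CC{\mathbb{C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[A short proof of a splitting criterion]{A short proof of the splitting criterion for rank $2$ bundles on a general sextic threefold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof that a rank $2$ bundle $\E$ on a general hypersurface of degree $r\geq 6$ in $\Pj^4$ splits when $H^1(\E(n))=0$ for all $n$. The proof uses neither a case analysis nor Hodge theory. It rests on the computation of one cocycle on a smooth curve.
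\end{abstract}
\maketitle

\section{Introduction}

By Horrocks' criterion \cite{Ho}, a rank $2$ bundle $\E$ on $\Pj^3$ \emph{splits}, i.e.\ is a sum of line bundles, exactly when $H^1(\E(n))=0$ for all $n\in\ZZ$. On a smooth hypersurface $X\subset\Pj^4$, rank $2$ bundles with this vanishing property are called \emph{arithmetically Cohen--Macaulay (ACM)}, and they need not split. Chiantini and Madonna \cite{CM} proved that they do split when $X$ is a general sextic. Their proof lists the possible Chern classes and excludes the corresponding curves one at a time, by estimating dimensions of Hilbert schemes.

Two later proofs cover all degrees $r\geq 6$. Mohan Kumar, Rao and Ravindra \cite{MRR2} combine their results \cite{MRR1} on the cohomology of $\E^\vee\otimes\E$ with Beauville's pfaffian resolutions \cite{Bea}. This reduces the problem to three types of curves, which are excluded by dimension counts. Ravindra \cite{Rav}, refining a method of Wu \cite{Wu}, shows that, apart from one case treated separately, a non-split ACM bundle would yield a normal function with non-zero infinitesimal invariant. This contradicts a theorem of Green and Voisin \cite{Gr}. The second approach was recently extended to globally generated bundles of small regularity in \cite{LRR}.

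The aim of this note is a direct proof of the criterion.

\begin{theorem}[\cite{CM} for $r=6$; \cite{MRR2}, \cite{Rav}]\label{thm:splitting}
Let $X\subset\Pj^4$ be a general hypersurface of degree $r\geq 6$. A rank $2$ vector bundle $\E$ on $X$ splits if and only if $H^1(\E(n))=0$ for all $n\in\ZZ$.
\end{theorem}

We deduce it from a statement in which bundles do not appear.

\begin{theorem}\label{thm:forms}
Let $f$ be a general form of degree $r\geq 6$ in $x_0,\dots,x_4$. Whenever
$$f=x_0g_0+\dots+x_4g_4$$
with $g_0,\dots,g_4$ forms of degree $r-1$, the $g_i$ have only finitely many common zeros in $\Pj^4$.
\end{theorem}

In terms of curves, this reads as follows.

\begin{corollary}
The equation of a general hypersurface $X\subset\Pj^4$ of degree $r\geq 6$ is a minimal generator of the homogeneous ideal of every curve contained in $X$.
\end{corollary}

\begin{example}
Both theorems fail for a smooth hypersurface of degree $r\geq2$ which contains a line. Indeed the $g_i$ can be chosen in the ideal of the line, and Serre's construction attaches to the line a non-split ACM bundle. So one can neither drop the word ``general'' nor allow $2\leq r\leq5$.
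\end{example}

The passage from bundles to forms (Section \ref{S:bundles}) only needs a minimal free resolution. Its advantage is that one may then discard the bundle, together with the possibly non-reduced zero-loci of its sections, and work on the normalization $C$ of any integral curve along which the $g_i$ vanish. If Theorem \ref{thm:forms} fails, such a curve follows all first order deformations of $X$, so the class $\xi$ of its normal sequence is killed by all forms of degree $r$ (Section \ref{S:curves}). The pfaffians of the $5\times5$ matrix $(\partial_ig_j-\partial_jg_i)$ give a twisted normal vector field whose product with $\xi$ is the hyperplane class of $C$. But this field is a combination of normal fields with coefficients of degree $2r-6$, which is a contradiction when $2r-6\geq r$ (Section \ref{S:proof}).

The closest earlier argument is that of Wu and Ravindra. The idea of reaching the hyperplane class of a curve from a section of $T_{\Pj^4}(2r-5)$ comes from there: Lemma \ref{nonzero} is an explicit counterpart of Steps 1 and 2 in \cite[\S3]{Rav}. Lemma \ref{divisible} takes the place of the infinitesimal invariant and of the Green--Voisin theorem. Its use of linear syzygies is in the spirit of Green's Koszul computations \cite{Gr}. The matrix factorization in Section \ref{S:bundles} is Eisenbud's \cite{Eis}, and the deformation argument in Section \ref{S:curves} is the usual one for curves on general hypersurfaces, as in Clemens \cite{Cl}. No result of these papers is needed below.

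\section{Generalities}\label{S:gener}

The ground field is $\CC$, and ``general'' means ``in a suitable non-empty Zariski open set''. Put $V=\CC^5$ and $S=\CC[x_0,\dots,x_4]$. We write $S_n$ for the space of forms of degree $n$, and $\partial_i=\partial/\partial x_i$.

We use the following standard facts. If $X\subset\Pj^4$ is a smooth hypersurface of degree $r$, then its Picard group is generated by $\Oc_X(1)$ (Grothendieck--Lefschetz), $\omega_X=\Oc_X(r-5)$, and $H^1(\Oc_X(n))=0$ for all $n$. If a line bundle on a smooth connected projective curve $C$ has transition functions $\phi_{ab}$, then the cocycle $(d\log\phi_{ab})$ represents its first Chern class in $H^1(\omega_C)$, and this class is non-zero when the degree is non-zero (see \cite[Ex.~III.7.4]{Har}).

We also recall two classical facts of algebra, with their proofs.

\begin{lemma}\label{syz}
Assume that $q_1,\dots,q_m$ span $S_r$, and let $n\geq1$. Every relation $\sum h_kq_k=0$ with $h_k\in S_n$ is a combination, with coefficients in $S_{n-1}$, of relations $\sum l_kq_k=0$ with $l_k\in S_1$.
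\end{lemma}

\begin{proof}
After an invertible linear change, the $q_k$ are the monomials of degree $r$ and some zeros. The zeros may be ignored, since $n\geq1$. The relations are then spanned by those of the form $h\cdot q-h'\cdot q'=0$, where $hq=h'q'$ are two factorizations of one monomial. One passes from the first factorization to the second by exchanging variables between the two factors, one pair at a time. Each exchange is a multiple of a relation $x_i\cdot(x_jc)-x_j\cdot(x_ic)=0$, with $c$ a monomial of degree $r-1$.
\end{proof}

\begin{lemma}\label{pf}
Let $\beta$ be an alternating bilinear form on $V$. There is a unique $u\in V$ such that, for all $y_1,\dots,y_4\in V$,
\begin{equation}\label{eq:pf}
\begin{aligned}
\det(u,y_1,y_2,y_3,y_4)={}&\beta(y_1,y_2)\beta(y_3,y_4)-\beta(y_1,y_3)\beta(y_2,y_4)\\
&+\beta(y_1,y_4)\beta(y_2,y_3).
\end{aligned}
\end{equation}
The coordinates of $u$ are quadratic forms in the coefficients of $\beta$ (its signed $4\times4$ pfaffians), and $\beta(u,\cdot)=0$.
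\end{lemma}

\begin{proof}
The right hand side is an alternating $4$-linear form on $V$. This gives the existence and uniqueness of $u$, and evaluation on basis vectors gives its coordinates. Since $\dim V$ is odd, the kernel of $\beta$ contains some $z\neq0$. Taking $y_1=z$ we get $u\wedge z=0$, so $u$ is a multiple of $z$.
\end{proof}

\section{ACM bundles and the equation of the threefold}\label{S:bundles}

\begin{proposition}\label{reduction}
Let $X=\{f=0\}\subset\Pj^4$ be a smooth hypersurface of degree $r$. Assume that $X$ carries a non-split rank $2$ bundle $\E$ with $H^1(\E(n))=0$ for all $n$. Then $f=\sum x_ig_i$, where the forms $g_i\in S_{r-1}$ vanish along a common curve.
\end{proposition}

\begin{proof}
Write $\det\E=\Oc_X(c_1)$. Since $\E^\vee\cong\E(-c_1)$, Serre duality gives $H^2(\E(n))=0$ for all $n$. Hence the finitely generated $S$-module $M=\bigoplus_nH^0(\E(n))$ has depth $4$. By the Auslander--Buchsbaum formula, its minimal graded free resolution has the form
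$$0\to F_1\xrightarrow{\ A\ }F_0\to M\to0,$$
where the matrix $A$ has entries in $(x_0,\dots,x_4)$. As $fM=0$, there is a homogeneous matrix $B$ with $AB=f\cdot\mathrm{Id}$. As $A$ is injective, we also have $BA=f\cdot\mathrm{Id}$. From $f=\sum_jA_{1j}B_{j1}$ we obtain $f=\sum x_ig_i$, with forms $g_i\in S_{r-1}$ in the ideal generated by the first column of $B$.

Let $e$ be the first basis vector of $F_0$. After twisting $\E$, its image in $M$ is a section $s\in H^0(\E)$. Suppose that $s$ vanishes at a point of $X$ with coordinate vector $x$. The fibre of $\E$ at this point is the cokernel of $A(x)$, so $e=A(x)y$ for some vector $y$, and
$$B(x)e=B(x)A(x)y=f(x)y=0.$$
Thus all the $g_i$ vanish at the zeros of $s$.

If $s$ had no zeros, $\E$ would be an extension of $\Oc_X(c_1)$ by $\Oc_X$, and it would split because $H^1(\Oc_X(-c_1))=0$. So the zero-locus of $s$ is not empty. Being locally defined by two equations in a threefold, it contains a curve.
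\end{proof}

\section{Curves which move with the threefold}\label{S:curves}

Let $X=\{f=0\}$ be smooth of degree $r$, and let $\nu:C\to X$ be a non-constant map from a smooth connected projective curve. Put $\Oc_C(1)=\nu^*\Oc_X(1)$, and let $N$ be the cokernel of $T_C\to\nu^*T_{\Pj^4}$. (It may have torsion, which will do no harm.)

For local computations we lift $\nu$ to a map $x$ with values in $V\setminus\{0\}$. Such a lift trivializes every $\Oc_C(n)$. If $x$ is replaced by $\phi x$, with $\phi$ an invertible function, then the function representing a section of $\Oc_C(n)$ is multiplied by $\phi^n$. By the Euler sequence, $N$ is the quotient of $V\otimes\Oc_C(1)$ by the subsheaf generated locally by $x$ and by its derivative $x'$ with respect to a local parameter.

The map $y\mapsto df(y)=\sum\partial_if(x)\,y_i$ kills $x$ and $x'$, because $f(x)=0$ identically. It is nowhere zero, because $X$ is smooth. So it gives an exact sequence
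\begin{equation}\label{eq:normal}
0\to N_0\to N\xrightarrow{\ df\ }\Oc_C(r)\to0,
\end{equation}
which defines $N_0$. Let $\xi\in H^1(N_0(-r))$ be the coboundary of $1\in H^0(\Oc_C)$ in the sequence \eqref{eq:normal} twisted by $-r$.

\begin{definition}
We say that $\nu$ \emph{moves with $X$} if for every $q\in S_r$ there is $v\in H^0(N)$ with $df(v)=q|_C$. Equivalently, $q\xi=0$ in $H^1(N_0)$ for every $q\in S_r$.
\end{definition}

For $g=(g_0,\dots,g_4)\in(S_{r-1})^5$, let $Z(g)\subset\Pj^4$ be the set of common zeros of the $g_i$. By semicontinuity of fibre dimension, the set
$$\Sigma=\{g:\dim Z(g)\geq1\}$$
is closed. Define $\mu:\Sigma\to S_r$ by $\mu(g)=\sum x_ig_i$. Theorem \ref{thm:forms} says that $\mu$ is not dominant for $r\geq6$.

\begin{proposition}\label{moves}
Assume that $\mu$ is dominant. Then there are $g\in\Sigma$ such that $X=\{\mu(g)=0\}$ is smooth, and a non-constant map $\nu:C\to Z(g)\subset X$ from a smooth connected projective curve, such that $\nu$ moves with $X$.
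\end{proposition}

\begin{proof}
Let $K$ be the function field of the affine space $S_r$. The generic fibre of $\mu$ has a point over the algebraic closure $\overline K$. Its zero set in $\Pj^4_{\overline K}$ contains an integral curve, which we normalize. These data are defined over a finite extension of $K$. Spreading them out and shrinking the base, we obtain:
\begin{itemize}
\item[--] a variety $T$ and a morphism $t\mapsto g_t$ from $T$ to $\Sigma$, such that $t\mapsto f_t=\mu(g_t)$ is an \'etale map $T\to S_r$ and each $f_t$ defines a smooth hypersurface;
\item[--] a smooth projective family $\mathcal C\to T$ of connected curves $C_t$, and a morphism $\Phi:\mathcal C\to\Pj^4$ which restricts to non-constant maps $C_t\to Z(g_t)$.
\end{itemize}
Fix a point of $T$, and call $g$, $f$ and $\nu:C\to X$ the corresponding data. Given $q\in S_r$, let $\tau$ be the tangent vector to $T$ at this point which maps to $-q$. Locally on $C$, lift $\tau$ to a section of $T_{\mathcal C}|_C$. Two lifts differ by a section of $T_C$, so their images under $d\Phi$ glue to a section $v\in H^0(N)$. Differentiating the identity $f_t\circ\Phi=0$ along these lifts gives $-q|_C+df(v)=0$.
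\end{proof}

\section{ACM bundles split in degree at least six}\label{S:proof}

In the next two lemmas $f=\sum x_ig_i$ defines a smooth hypersurface $X$ of degree $r\geq3$, and $\nu:C\to Z(g)\subset X$ is a non-constant map from a smooth connected projective curve. We keep the notation of Section \ref{S:curves}.

Consider the alternating form, with coefficients in $S_{r-2}$,
$$\beta(y,z)=\sum_{i,j}(\partial_ig_j-\partial_jg_i)\,y_iz_j.$$
We have $\sum_jx_j\partial_ig_j=\partial_if-g_i$ and, by Euler's formula, $\sum_jx_j\partial_jg_i=(r-1)g_i$. Therefore
$$\beta(y,x)=\sum_ip_iy_i,\qquad\text{where }p_i=\partial_if-rg_i\in S_{r-1}.$$
Since the $g_i$ vanish on $C$, it follows that
\begin{equation}\label{eq:onC}
\beta(y,x)=df(y)\qquad\text{along }C.
\end{equation}
Let $u=(u_0,\dots,u_4)$ be the vector attached to $\beta$ by Lemma \ref{pf}. Then $u_i\in S_{2r-4}$, and
\begin{equation}\label{eq:syz}
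\sum_iu_ip_i=\beta(u,x)=0\qquad\text{in }S.
\end{equation}
In particular $df(u)=0$ along $C$, so $u$ defines a section
$$\bar u\in H^0(N_0(2r-5)).$$

We shall multiply $\bar u$ and $\xi$ by means of the adjunction pairing
$$N_0\otimes N_0\to\omega_C(5-r),\qquad\langle w,w'\rangle=\det(w,w',v,x,dx).$$
Here $w,w'$ are represented by local sections of $V\otimes\Oc_C(1)$, and $v$ is a local section of $V\otimes\Oc_C(1-r)$ with $df(v)=1$. The determinant does not depend on the representatives, because of its last two columns. It does not depend on $v$, because five vectors in the hyperplane $\ker df$ are dependent. Finally, replacing $x$ by $\phi x$ multiplies it by $\phi^{1+1+(1-r)+2}=\phi^{5-r}$. So the pairing is well defined, and for each $w\in H^0(N_0(2r-5))$ we get a class $\langle w,\xi\rangle\in H^1(\omega_C)$.

\begin{lemma}\label{nonzero}
$\langle\bar u,\xi\rangle\neq0$.
\end{lemma}

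\begin{proof}
Cover $C$ by affine open sets $U_a$, each with a linear form $\ell_a$ which has no zeros on $U_a$ and a section $v_a$ of $V\otimes\Oc_C(1-r)$ such that $df(v_a)=1$. Then $\xi$ is represented by the cocycle $(v_b-v_a)$. By \eqref{eq:onC} we have $\beta(v_a,x)=1$ and $\beta(x,dx)=0$. Hence, by \eqref{eq:pf}, the class $\langle\bar u,\xi\rangle$ is represented by
$$\det(u,v_b-v_a,v_a,x,dx)=\det(u,v_b,v_a,x,dx)=\beta(v_b,dx)-\beta(v_a,dx).$$
If $x$ is replaced by $\phi x$, then $\beta$ is multiplied by $\phi^{r-2}$, $v_a$ is multiplied by $\phi^{1-r}$, and $dx$ becomes $\phi\,dx+x\,d\phi$. The effect on $\beta(v_a,dx)$ is to add $\beta(v_a,x)\,d\phi/\phi=d\log\phi$. Thus
$$\theta_a=\beta(v_a,dx)-d\log\ell_a(x)$$
does not depend on the lift $x$, and it is a regular $1$-form on $U_a$. Our cocycle equals
$$\theta_b-\theta_a+d\log(\ell_b/\ell_a).$$
So it represents the first Chern class of $\Oc_C(1)$, which is not zero because $\nu$ is not constant.
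\end{proof}

\begin{lemma}\label{divisible}
If $\nu$ moves with $X$, then $\bar u\in S_{2r-6}\cdot H^0(N_0(1))$.
\end{lemma}

\begin{proof}
Choose a basis $(w_1,q_1),\dots,(w_m,q_m)$ of the vector space
$$W=\{(w,q)\in H^0(N)\oplus S_r:\ df(w)=q|_C\}.$$
By hypothesis the $q_k$ span $S_r$. Let $e_0,\dots,e_4\in H^0(N(-1))$ be the images of the standard basis of $V$. Then $df(e_i)=p_i|_C$, so $(x_je_i,x_jp_i)\in W$ for all $i,j$. Each $u_i$ is a combination of the $x_j$ with coefficients in $S_{2r-5}$. Hence, by \eqref{eq:syz}, in $H^0(N(2r-5))\oplus S_{3r-5}$ we have
$$(\bar u,0)=\sum_iu_i\,(e_i,p_i)=\sum_kh_k\,(w_k,q_k)\qquad\text{for some }h_k\in S_{2r-5}.$$
The second component says that $(h_k)$ is a relation among the $q_k$. By Lemma \ref{syz}, it is a combination of linear relations $(l_k)$ with coefficients in $S_{2r-6}$. So $\bar u=\sum h_kw_k$ is the same combination of the sections $\sum l_kw_k\in H^0(N(1))$. Each of these lies in $H^0(N_0(1))$, since $df(\sum l_kw_k)=(\sum l_kq_k)|_C=0$.
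\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:forms}]
Let $r\geq6$ and suppose that $\mu$ is dominant. Take $g$ and $\nu$ as in Proposition \ref{moves}. Since $S_{2r-6}=S_r\cdot S_{r-6}$, Lemma \ref{divisible} shows that $\bar u$ is a sum of products $qw$, with $q\in S_r$ and $w\in H^0(N_0(r-5))$. As $\nu$ moves with $X$, each of these satisfies
$$\langle qw,\xi\rangle=\langle w,q\xi\rangle=0.$$
So $\langle\bar u,\xi\rangle=0$, which contradicts Lemma \ref{nonzero}. Thus the closure of $\mu(\Sigma)$ is a proper subset of $S_r$, and every $f$ outside it has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:splitting}]
Let $X=\{f=0\}$ be smooth, with $f$ outside the closure of $\mu(\Sigma)$. By Theorem \ref{thm:forms}, such forms make up a non-empty Zariski open subset of $S_r$. By Proposition \ref{reduction}, every rank $2$ bundle $\E$ on $X$ with $H^1(\E(n))=0$ for all $n$ splits. Conversely, a split bundle is a sum of sheaves $\Oc_X(n)$, and these have no first cohomology.
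\end{proof}

\end{document}
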